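\documentclass[12pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath}
\usepackage{amssymb}
\newtheorem{Thm}{Theorem}
\newtheorem{Pro}{Proposition}
\newtheorem{Rq}{Remark}

\def\C{\mathbb C}
\def\P{\mathbb P}
\def\PVI{\mathbf{PVI}_\alpha}

\title{Common solutions of Painlev\'e VI equations\\ and plane cubics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the classification, due to Ben Hamed and Gavrilov, of the functions which satisfy more
than one $\PVI$ equation. The sextic relation obeyed by such a function either reduces to one which is linear in
the independent variable, or is turned into a plane cubic by an explicit substitution. In both cases it is enough
to count the points of three fibers. The proof also yields a series of rational solutions which has to be added
to the original list.
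\end{abstract}

\section{Introduction}

For $\alpha=(\alpha_0,\alpha_1,\alpha_2,\alpha_3)\in\C^4$ let $\PVI$ denote the sixth Painlev\'e equation
\begin{align*}
\frac{d^2\lambda}{dt^2}={}&\frac12\Big(\frac1\lambda+\frac1{\lambda-1}+\frac1{\lambda-t}\Big)
\Big(\frac{d\lambda}{dt}\Big)^2-\Big(\frac1t+\frac1{t-1}+\frac1{\lambda-t}\Big)\frac{d\lambda}{dt}\\
&+\frac{\lambda(\lambda-1)(\lambda-t)}{t^2(t-1)^2}\Big[\alpha_0-\alpha_1\frac t{\lambda^2}
+\alpha_2\frac{t-1}{(\lambda-1)^2}+\Big(\frac12-\alpha_3\Big)\frac{t(t-1)}{(\lambda-t)^2}\Big].
\end{align*}
By a solution we mean a germ of a holomorphic function $\lambda(t)$, not identically $0$, $1$ or $t$, which
satisfies it. The functions which solve $\PVI$ for two different values of $\alpha$ were classified in
\cite[Ben Hamed, Gavrilov]{bg}. Most of them had appeared, for special $\alpha$, in \cite[Doran]{doran}. Such a
function satisfies a relation of degree six in $\lambda$, and the difficulty is to control the irreducible
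factors of this relation. In \cite{bg} this is done by stratifying the space of relations, computing Puiseux
expansions on each stratum, and searching for factors in ten separate cases with the help of dessins d'enfants.

The closest later work known to us is \cite[Eremenko, Gabrielov, Hinkkanen]{egh}. It determines the solutions
which omit the values $0,1,t,\infty$, and this covers the case treated in section \ref{generic} below. Its proof
uses the elliptic form of $\PVI$, a theorem of Earle on holomorphic families of tori, and an enumeration of orbits
of $\Gamma(2)$. Algebraic solutions with two, three or four branches were classified in
\cite[Cantat, Loray]{cl}, and all algebraic solutions in \cite[Lisovyy, Tykhyy]{lt}. These two classifications
pass through the Riemann--Hilbert correspondence, and do not distinguish Okamoto equivalent solutions.

Our purpose is to prove the classification (Theorem \ref{main}) without searching for factors. From \cite{bg} we
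keep the starting point: the relation (\ref{rel}), its linearity in $t$ when $\beta_3=0$, the symmetry group
$\mathcal S_4$, and the observation that $t$ is a Belyi function. The new step is to use the three simplest common
solutions as \emph{coordinates} on a projective plane. The sextic then becomes a cubic, so a solution is a line, a
conic or a cubic, and the Riemann--Hurwitz formula settles each possibility in a few lines. The coordinates
themselves are classical: their squares are the numerators in the duplication formulas of the Legendre elliptic
curve, and they give the usual plane model of the moduli space of five points on $\P^1$. We also compute by hand
the exact set of parameters of each solution, so that nothing is taken from existing tables.

\section{Painlev\'e VI equations with a common solution}

Put
$$
u_0=1,\qquad u_1=-\frac t{\lambda^2},\qquad u_2=\frac{t-1}{(\lambda-1)^2},\qquad
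u_3=-\frac{t(t-1)}{(\lambda-t)^2}.
$$
The square bracket in $\PVI$ equals $\sum\alpha_iu_i-\frac12u_3$. Hence a solution $\lambda(t)$ of $\PVI$ also
solves $\mathbf{PVI}_{\alpha+\beta}$ if and only if
\begin{equation}\label{rel}
\beta_0u_0+\beta_1u_1+\beta_2u_2+\beta_3u_3\equiv0 .
\end{equation}
The parameters of all the equations solved by $\lambda(t)$ therefore form an affine subspace of $\C^4$, which we
call the \emph{family} of $\lambda(t)$.

\begin{Thm}\label{main}
A function $\lambda(t)$ solves two distinct Painlev\'e VI equations if and only if it is a root of one of the
polynomials of Table \ref{list}. Its family is then exactly the line or plane given in the same row.
\end{Thm}

\begin{Rq}\rm
The series 1--5 and their names are those of \cite[Theorem 1, Table 1]{bg}; we refer throughout to the arXiv
version. In series 1 we leave out $c=1$, which gives series 2. Three misprints are corrected: the constants
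$\frac18$ in 4D and $\frac1{18}$ in 5A, and the leading coefficient of 5L.

Series 0 is absent from that table, but the statement is false without it. One cannot discard it by excluding
constant functions, since it contains $\lambda=ct$. We do not claim these solutions as new; the rational solutions
of $\PVI$ are the subject of \cite[Mazzocco]{maz}.
\end{Rq}

\begin{table}[p]
\centering\small
\renewcommand{\arraystretch}{1.15}
\begin{tabular}{||l|l|l||}
\hline\hline
Name & Polynomial & Family \\ \hline\hline
0A & $\lambda-c$ & $(a,c^2a,(c-1)^2a,\frac12)$\\
0B & $\lambda-ct$ & $(a,c^2a,\frac12,(c-1)^2a)$\\
0C & $\lambda-1-c(t-1)$ & $(a,\frac12,c^2a,(c-1)^2a)$\\
0D & $t(\lambda-1)-c(t-1)\lambda$ & $(\frac12,a,c^2a,(c-1)^2a)$\\ \hline
1A & $\lambda^2-ct$ & $(a,ca,\frac18,\frac18)$\\
1B & $(\lambda-1)^2+c(t-1)$ & $(a,\frac18,ca,\frac18)$\\
1C & $(\lambda-t)^2-ct(t-1)$ & $(a,\frac18,\frac18,ca)$\\
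1D & $t(\lambda-1)^2-c(t-1)\lambda^2$ & $(\frac18,a,ca,\frac18)$\\
1E & $(\lambda-t)^2+c(t-1)\lambda^2$ & $(\frac18,a,\frac18,ca)$\\
1F & $(\lambda-t)^2-ct(\lambda-1)^2$ & $(\frac18,\frac18,a,ca)$\\ \hline
2A & $\lambda^2-t$ & $(a,a,b,b)$\\
2B & $\lambda^2-2\lambda+t$ & $(a,b,a,b)$\\
2C & $\lambda^2-2t\lambda+t$ & $(b,a,a,b)$\\ \hline
3A & $\lambda^4-6t\lambda^2+4t(t+1)\lambda-3t^2$ & $(a,9a,a,a)$\\
3B & $3\lambda^4-4(t+1)\lambda^3+6t\lambda^2-t^2$ & $(9a,a,a,a)$\\
3C & $\lambda^4-4\lambda^3+6t\lambda^2-4t^2\lambda+t^2$ & $(a,a,9a,a)$\\
3D & $\lambda^4-4t\lambda^3+6t\lambda^2-4t\lambda+t^2$ & $(a,a,a,9a)$\\ \hline
4A & $\lambda^4-2(t+1)\lambda^3+6t\lambda^2-2t(t+1)\lambda+t(t^2-t+1)$ & $(a,\frac18,a,a)$\\
4B & $\lambda^4-2t\lambda^3+2t^2\lambda-t^3$ & $(a,a,\frac18,a)$\\
4C & $(t^2-t+1)\lambda^4-2t(t+1)\lambda^3+6t^2\lambda^2-2t^2(t+1)\lambda+t^3$ & $(\frac18,a,a,a)$\\
4D & $\lambda^4-2\lambda^3+2t\lambda-t$ & $(a,a,a,\frac18)$\\ \hline
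5A & $-2\lambda^3+3(t+1)\lambda^2-6t\lambda+t^2+t$ & $(4a,\frac1{18},a,a)$\\
5B & $\lambda^3-3\lambda^2+3t\lambda-2t^2+t$ & $(a,\frac1{18},4a,a)$\\
5C & $\lambda^3-3t\lambda^2+3t\lambda+t^2-2t$ & $(a,\frac1{18},a,4a)$\\
5D & $2\lambda^3-3t\lambda^2+t^2$ & $(4a,a,\frac1{18},a)$\\
5E & $\lambda^3-3t\lambda+2t^2$ & $(a,4a,\frac1{18},a)$\\
5F & $\lambda^3-3t\lambda^2+3t\lambda-t^2$ & $(a,a,\frac1{18},4a)$\\
5G & $(2-t)\lambda^3-3t\lambda^2+3t^2\lambda-t^2$ & $(\frac1{18},a,4a,a)$\\
5H & $(t+1)\lambda^3-6t\lambda^2+3t(t+1)\lambda-2t^2$ & $(\frac1{18},4a,a,a)$\\
5I & $(1-2t)\lambda^3+3t\lambda^2-3t\lambda+t^2$ & $(\frac1{18},a,a,4a)$\\
5J & $\lambda^3-3\lambda^2+3t\lambda-t$ & $(a,a,4a,\frac1{18})$\\
5K & $\lambda^3-3t\lambda+2t$ & $(a,4a,a,\frac1{18})$\\
5L & $2\lambda^3-3\lambda^2+t$ & $(4a,a,a,\frac1{18})$\\ \hline\hline
\end{tabular}
\caption{The common solutions and their families. The constant $c\neq0,1$ is fixed, while $a$ and $b$ run over
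$\C$.}
\label{list}
\end{table}

\noindent{\bf Outline of the Proof.} A common solution satisfies (\ref{rel}) with some $\beta\ne0$, so it is
algebraic. If it has $d$ branches, its Riemann surface has at most $d+2$ points over $t=0,1,\infty$ (section
\ref{fibers}). We count these points on a plane cubic when no $\beta_i$ vanishes (section \ref{generic}), and on
the $\lambda$-sphere otherwise (section \ref{zero}). Only the functions of Table \ref{list} survive the count.
In section \ref{param} we show that they are solutions and find their families.

\medskip
\noindent\textbf{Proof of Theorem \ref{main}.}

\subsection{The symmetries}\label{sym}

We use the classical changes of variables \cite{iksy,okamoto}
$$
\sigma_1(\lambda,t)=\Big(\frac1\lambda,\frac1t\Big),\qquad
\sigma_2(\lambda,t)=(1-\lambda,1-t),\qquad
\sigma_3(\lambda,t)=\Big(\frac\lambda t,\frac1t\Big).
$$
The map $\sigma_i$ transforms $\PVI$ into the equation with $\alpha_{i-1}$ and $\alpha_i$ interchanged. Together
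they generate a group $\mathcal S_4$, which permutes the $\alpha_i$, the $\beta_i$ and, up to a common factor, the
$u_i$.

Each series of Table \ref{list} consists of all the images of any one of its rows. This is clear for series 1 and
2, which are the relations $u_i+cu_j=0$ and $u_i+u_j=0$. For the others, $\sigma_1$ and $\sigma_2$ preserve the
rows 0A (changing $c$), 3D and 4D, and permute 5J, 5K, 5L transitively. Applying $\sigma_3,\sigma_2,\sigma_1$ in
turn to these six rows gives the remaining ones.

\subsection{The fibers over $t=0,1,\infty$}\label{fibers}

Let $\lambda(t)$ be an algebraic solution, and let $\Gamma$ be the compact Riemann surface with function field
$\C(\lambda,t)$. Denote by $d$ the degree of $t:\Gamma\to\P^1$, and by $n$ the number of distinct points of
$\Gamma$ at which $t\in\{0,1,\infty\}$.

\begin{Pro}\label{count}
We have $n\le d+2$.
\end{Pro}
{\bf Proof.} Solutions of $\PVI$ continue meromorphically along every path in $\C\setminus\{0,1\}$ (the Painlev\'e
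property \cite{iksy}; Remark \ref{elem} shows how to avoid it). So $t$ is ramified over $0,1,\infty$ only. If $g$
is the genus of $\Gamma$, the Riemann--Hurwitz formula gives $2g-2=-2d+(3d-n)$, that is, $n=d+2-2g$. $\Box$

\medskip
In the next two sections $\lambda(t)$ is a solution which satisfies (\ref{rel}) with $\beta\neq0$.

\subsection{The case $\beta_0\beta_1\beta_2\beta_3\neq0$}\label{generic}

Take the polynomials 2A, 2B, 2C:
$$
x=\lambda^2-t,\qquad y=\lambda^2-2\lambda+t,\qquad z=\lambda^2-2t\lambda+t .
$$
Their sums and differences factor:
\begin{align*}
x+y&=2\lambda(\lambda-1), & y+z&=2(\lambda-1)(\lambda-t), & z+x&=2\lambda(\lambda-t),\\
x-y&=2(\lambda-t), & y-z&=2(t-1)\lambda, & z-x&=-2t(\lambda-1).
\end{align*}
Consequently
\begin{equation}\label{inv}
\lambda=\frac{x+z}{x-y},\qquad t=\frac{x^2-z^2}{x^2-y^2},
\end{equation}
and (\ref{rel}), multiplied by $8\lambda^2(\lambda-1)^2(\lambda-t)^2$, reads $F(x,y,z)=0$, where
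\begin{align*}
F={}&\beta_0(x+y)(y+z)(z+x)+\beta_1(x-y)(y+z)(z-x)\\
&+\beta_2(x-y)(y-z)(z+x)+\beta_3(x+y)(y-z)(z-x).
\end{align*}
By (\ref{inv}), the map $(x:y:z):\Gamma\to\P^2$ is birational onto its image $C$. This image is an irreducible
component of the cubic $F=0$.

The values $t=0,1,\infty$ correspond to the three pairs of lines $z=\pm x$, $z=\pm y$, $y=\pm x$. The two lines of
a pair meet at a vertex of the coordinate triangle, which we call their \emph{vertex}. Different pairs meet only at
the four \emph{base points} $(1:\pm1:\pm1)$. On each of the six lines two terms of $F$ vanish, and we are left with
{\small
\begin{align*}
F(x,y,x)&=2x\,[\beta_0(x+y)^2-\beta_2(x-y)^2], & F(x,y,-x)&=2x\,[\beta_1(x-y)^2-\beta_3(x+y)^2],\\
F(x,y,y)&=2y\,[\beta_0(x+y)^2-\beta_1(x-y)^2], & F(x,y,-y)&=2y\,[\beta_2(x-y)^2-\beta_3(x+y)^2],\\
F(x,x,z)&=2x\,[\beta_0(x+z)^2-\beta_3(x-z)^2], & F(x,-x,z)&=2x\,[\beta_1(x-z)^2-\beta_2(x+z)^2].
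\end{align*}}%
The linear factor vanishes at the vertex. As no $\beta_i$ is zero, the bracket has two distinct zeros, and neither
is a base point. Thus:
\begin{itemize}
\item[$(*)$] The restriction of $F$ to each of the six lines vanishes at the vertex and at one further point at
least. Its zeros other than the vertex are simple, and are not base points.
\end{itemize}
In particular $C$ avoids the base points. The two quadratic forms in (\ref{inv}) then have no common zero on $C$,
so $d=2\deg C$ by B\'ezout's theorem. Moreover the three pairs of lines cut $C$ in disjoint sets, and $n$ is at
least the sum of their cardinalities. We now apply Proposition \ref{count}.

\smallskip
\emph{If $C$ is a cubic}, then $n\le8$. But $C$ is the whole curve $F=0$, so by $(*)$ each pair contains at least
three of its points. This is a contradiction.

\smallskip
\emph{If $C$ is a line}, then $n\le4$. It meets a pair in two points unless it passes through the vertex. So it
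passes through two vertices, and its equation is $x=0$, $y=0$ or $z=0$.

\smallskip
\emph{If $C$ is a conic}, then $n\le6$. By $(*)$, it can be tangent to one of the six lines only at the vertex. So
it meets a pair in four points if it misses the vertex, in three if it crosses both lines transversally there, and
in two if it is tangent there to one of them. The last possibility must occur for all three pairs. A conic through
the three vertices has an equation $p\,yz+q\,zx+r\,xy=0$. Its tangent at $(0:0:1)$ is $py+qx=0$, whence $p=\pm q$,
and likewise $q=\pm r$. So $C$ is one of the four conics $yz\pm zx\pm xy=0$. Since
\begin{gather*}
yz=\lambda^4-2(t+1)\lambda^3+6t\lambda^2-2t(t+1)\lambda+t^2,\\
zx=\lambda^4-2t\lambda^3+2t^2\lambda-t^2,\qquad xy=\lambda^4-2\lambda^3+2t\lambda-t^2,
\end{gather*}
these are the curves 3A--3D.

\smallskip
\textit{The solution belongs to series 2 or 3.}

\subsection{The case $\beta_0\beta_1\beta_2\beta_3=0$}\label{zero}

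If two of the $\beta_i$ vanish, we may assume by symmetry that $\beta_2=\beta_3=0$. Then (\ref{rel}) gives
$\lambda^2=ct$ with $c\ne0$, which is 1A or 2A.

Otherwise we may assume that $\beta_3=0$ and $\beta_0\beta_1\beta_2\neq0$. If $\lambda$ is constant, we have 0A.
If it is not, we solve (\ref{rel}) for $t$:
\begin{equation}\label{rat}
t=\frac{\lambda^2P}{R},\qquad t-1=\frac{(\lambda-1)^2Q}{R},
\end{equation}
where
$$
P=\beta_0(\lambda-1)^2-\beta_2,\qquad Q=\beta_0\lambda^2-\beta_1,\qquad R=\beta_1(\lambda-1)^2-\beta_2\lambda^2 .
$$
So $\Gamma$ is the $\lambda$-sphere. Each of $P,Q,R$ has two distinct roots, if $\infty$ is counted as a root of
$R$ when $\beta_1=\beta_2$. Note also that $R(0)R(1)\neq0$.

\smallskip
\emph{If $P$ and $R$ are coprime}, the fractions (\ref{rat}) are reduced, so $d=4$ and $n\le6$. The fiber $t=0$
consists of $0$ and the roots of $P$. It has two points if $\beta_0=\beta_2$, and three otherwise. The same holds
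for the fiber $t=1$ with the condition $\beta_0=\beta_1$, and for $t=\infty$ with $\beta_1=\beta_2$. Hence
$\beta_0=\beta_1=\beta_2$ and $t=\lambda^3(2-\lambda)/(2\lambda-1)$, which is 4D.

\smallskip
\emph{If $P$ and $R$ have a common root $c$}, then $c\neq0,1$, $\beta_2=(c-1)^2\beta_0$ and $\beta_1=c^2\beta_0$.
Cancelling $\lambda-c$ we get
$$
t=\frac{\lambda^2(\lambda+c-2)}{(2c-1)\lambda-c},\qquad t-1=\frac{(\lambda-1)^2(\lambda+c)}{(2c-1)\lambda-c}.
$$
The denominator equals $-c$ at $\lambda=0$ and $-2(c-1)^2$ at $\lambda=2-c$. So these fractions are reduced,
$d=3$ and $n\le5$. The three fibers are
$$
\{0,\,2-c\},\qquad\{1,\,-c\},\qquad\{\infty,\,c/(2c-1)\},
$$
and one of them has to be a single point. Hence $c=2$, $-1$ or $\frac12$, which gives 5K, 5J or 5L.

\smallskip
\textit{The solution belongs to series 0, 1, 2, 4 or 5.}

\subsection{The parameters}\label{param}

It remains to show that each function of Table \ref{list} has the stated family. By section \ref{sym}, one row of
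each series is enough.

\medskip
\noindent\textbf{Row 0A.} For $\lambda=c$ the equation $\PVI$ reads
$$
\alpha_0-\alpha_1\frac t{c^2}+\alpha_2\frac{t-1}{(c-1)^2}+\Big(\frac12-\alpha_3\Big)\frac{t(t-1)}{(t-c)^2}\equiv0 .
$$
This means that $\alpha_3=\frac12$, $\alpha_2=(c-1)^2\alpha_0$ and $\alpha_1=c^2\alpha_0$.

\medskip
For non-constant $\lambda$ let a dot denote $d/d\lambda$, and put
$$
K=\frac{t^2(t-1)^2}{\lambda(\lambda-1)(\lambda-t)\,\dot t^{\,2}},\qquad H=\dot K+\frac{\dot t}{\lambda-t}\,K .
$$
Writing $\lambda'=1/\dot t$ and differentiating $K$ logarithmically, we find
$$
H=\frac{2t^2(t-1)^2}{\lambda(\lambda-1)(\lambda-t)}
\Big[\lambda''-\frac12\Big(\frac1\lambda+\frac1{\lambda-1}+\frac1{\lambda-t}\Big)\lambda'^2
+\Big(\frac1t+\frac1{t-1}+\frac1{\lambda-t}\Big)\lambda'\Big].
$$
So $\PVI$ is equivalent to
\begin{equation}\label{H}
\alpha_0u_0+\alpha_1u_1+\alpha_2u_2+\alpha_3u_3=\tfrac12(H+u_3).
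\end{equation}
In each row we compute $H$, which gives one point of the family. We then find all linear relations between the
$u_i$, which give its direction.

\medskip
\noindent\textbf{Rows 1A and 2A.} Here $t=\lambda^2/c$, with $c=1$ for 2A. We have
$$
u_1=-\frac1c,\quad u_2=\frac{\lambda^2-c}{c(\lambda-1)^2},\quad u_3=-\frac{\lambda^2-c}{(\lambda-c)^2},\quad
K=-\frac{(\lambda^2-c)^2}{4c(\lambda-1)(\lambda-c)},
$$
$$
H=K\Big(\frac{4\lambda}{\lambda^2-c}-\frac1{\lambda-1}-\frac3{\lambda-c}\Big)=\frac14u_2-\frac34u_3 .
$$
So (\ref{H}) holds for $\alpha=(0,0,\frac18,\frac18)$. If $c\ne1$, then $u_2$ and $u_3$ have poles at different
points, and the relations (\ref{rel}) are given by $\beta=(a,ca,0,0)$. If $c=1$, then $u_2=-u_3$ is not constant,
and they are given by $\beta=(a,a,b,b)$.

\medskip
In the three remaining rows $u_1$ is not constant, and $u_3$ has a pole at which $u_1$ is finite. Thus
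$u_0,u_1,u_3$ are linearly independent, and the relation which we exhibit is the only one up to a factor.

\medskip
\noindent\textbf{Row 3C.} Put $\lambda=s^2$, as in \cite{egh}. The polynomial is quadratic in $t$. Its roots are
$t=s^3(2-s)/(2s-1)$ and the same expression in $-s$, so the first one parameterizes all branches. We have
$$
t-1=-\frac{(s-1)^3(s+1)}{2s-1},\qquad \lambda-t=\frac{s^2(s^2-1)}{2s-1},\qquad
\dot t=-\frac{3s(s-1)^2}{(2s-1)^2},
$$
$$
u_1=\frac2s-\frac3{2s-1},\qquad 9u_2=\frac3{2s-1}-\frac6{s+1},\qquad u_3=-1-\frac2s+\frac6{s+1}.
$$
Further, $K=\frac19(s-2)^2(2s-1)$ and
$$
H=\frac{(s-1)(s-2)}{3s}\Big(1-\frac{s-2}{s+1}\Big)=\frac{(s-1)(s-2)}{s(s+1)}=-u_3 .
$$
So (\ref{H}) holds for $\alpha=0$, and the relation is $u_0+u_1+9u_2+u_3=0$.

\medskip
In the last two rows we write $w=\lambda(\lambda-1)$ and $v=\dot w=2\lambda-1$, so that $v^2=4w+1$.

\medskip
\noindent\textbf{Row 4D.} Here $t=\lambda^3(2-\lambda)/v$, and
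$$
t-1=-\frac{(\lambda-1)^3(\lambda+1)}v,\qquad \lambda-t=\frac{w(w+1)}v,\qquad \dot t=-\frac{6w^2}{v^2},
$$
$$
u_1=\frac{\lambda^2-2\lambda}v,\quad u_2=\frac{1-\lambda^2}v,\quad u_3=-\frac{w(w-2)}{(w+1)^2},\quad
K=\frac{v(w-2)^2}{36(w+1)},
$$
$$
H=\frac Kv\Big(2+\frac{2v^2}{w-2}-\frac{v^2+6w}{w+1}\Big)=\frac Kv\cdot\frac{27w}{(w-2)(w+1)}=-\frac34u_3 .
$$
So (\ref{H}) holds for $\alpha=(0,0,0,\frac18)$, and the relation is $u_0+u_1+u_2=0$.

\medskip
\noindent\textbf{Row 5L.} Here $t=\lambda^2(3-2\lambda)$, and
$$
t-1=-(\lambda-1)^2(2\lambda+1),\qquad \lambda-t=wv,\qquad \dot t=-6w,
$$
$$
u_1=v-2,\quad u_2=-v-2,\quad u_3=-\frac{v^2-4}{v^2},\quad K=\frac{(v^2-4)^2}{36v},
$$
$$
H=K\Big(\frac{8v}{v^2-4}-\frac8v\Big)=-\frac89u_3 .
$$
So (\ref{H}) holds for $\alpha=(0,0,0,\frac1{18})$, and the relation is $4u_0+u_1+u_2=0$.

\medskip
In every row we have found the family stated in Table \ref{list}. This completes the proof of Theorem
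\ref{main}. $\Box$

\begin{Rq}\label{elem}\rm
The Painlev\'e property can be replaced by a local argument. We used Proposition \ref{count} only when
$\beta_0\beta_1\beta_2\ne0$, and it is trivial for constant $\lambda$. Take a point of $\Gamma$ over
$t_0\neq0,1,\infty$. By (\ref{rel}), the value $\lambda_0$ of $\lambda$ there is not $0$, $1$ or $\infty$, and it
can equal $t_0$ only if $\beta_3=0$. Write $\lambda=\lambda_0+k\tau^\kappa+\cdots$, where $\tau=t-t_0$, $k\neq0$
and $\kappa>0$.

If $\kappa<1$, the terms in $\tau^{\kappa-2}$ of $\PVI$ give $\kappa(\kappa-1)=0$ when $\lambda_0\neq t_0$, and
$\kappa(\kappa-1)=\kappa^2/2$ when $\lambda_0=t_0$. Both are impossible, so $\kappa\ge1$. If $\beta_3=0$, then
$\lambda$ is a coordinate on $\Gamma$, and the ramification index $1/\kappa$ must be $1$. If $\beta_3\neq0$, the
right side of $\PVI$ is a polynomial in $\lambda'$ with coefficients holomorphic at $(\lambda_0,t_0)$. A smallest
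non-integer exponent $\rho$ in the expansion of $\lambda$ would produce a term $\tau^{\rho-2}$ on the left, while
every non-integer exponent on the right is at least $\rho-1$. In both cases $t$ is unramified at the point.
\end{Rq}

\end{document}
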